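\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\dconc}{d_{\mathrm{conc}}}
\newcommand{\dGP}{d_{\mathrm{GP}}}
\newcommand{\dKF}{d_{\mathrm{KF}}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[The Intrinsic Observable Distance]{The Intrinsic Observable Distance: Time Profiles, Branches, and the Gromov--Prokhorov Metric}
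\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gromov's observable distance lets every Lipschitz function discard its own exceptional set, whereas the box and Gromov--Prokhorov distances require one exceptional set for all functions. We prove that this difference disappears along curves: the length metric induced by the observable distance is exactly the Gromov--Prokhorov distance. This answers in the negative the question whether the observable distance is geodesic, and it determines which pairs of metric measure spaces are joined by a geodesic. Neither the observable distance nor its completion is bi-Lipschitz equivalent to a length metric. The proof treats an observable transported along a curve as a random profile. If the jumps of different profiles could not be merged, they would create more separated branches than a metric measure space can carry. Examples show that the regularity and compactness hypotheses are sharp.
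\end{abstract}

\maketitle

\section{Introduction}

A high-dimensional unit sphere looks like a point to each $1$-Lipschitz function, although none of its subsets of substantial mass has small diameter. Gromov's two distances on the set $\cX$ of metric measure spaces, or mm-spaces, record these two facts \cite[Chapter~$3\frac12$]{Gromov}. The observable distance $\dconc$ from $S^n$ to a point tends to zero, and the box distance $\Box$ does not. Thus $\dconc$ defines a strictly coarser topology, called the concentration topology. It is also incomplete, and we write $\bar\cX$ for the completion of $(\cX,\dconc)$. A full account is given in \cite{ShioyaBook}. The Gromov--Prokhorov distance $\dGP$ of Greven, Pfaffelhuber, and Winter \cite{GPW} is a rescaled box distance: L\"ohr \cite{Lohr} proved that
\[\dGP(X,Y)=\Box(\tfrac12X,\tfrac12Y),\]
where $\frac12X$ is $X$ with all distances halved.

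Many distances between spaces are geodesic. This holds for the Gromov--Hausdorff distance between compact metric spaces \cite{INT} and for the $L^p$-distortion distances between mm-spaces \cite{Sturm}. Kazukawa, Nakajima, and Shioya \cite{KNS} proved it for the box distance. They also showed that the concentration topology is contractible and locally path connected. Whether the observable distance is geodesic was left open there. As far as we know it has remained open, and the length metric induced by $\dconc$ has not been identified even up to its topology.

The difficulty comes from the exceptional sets. If $\dconc(X,Y)=\varepsilon$, then each $1$-Lipschitz function on $X$ is matched by one on $Y$ outside a set of mass $\varepsilon$. Matching $N$ functions costs mass $N\varepsilon$, which is the factor $N$ in the standard estimate for $N$-measurements \cite[Section~3]{ShioyaSpheres}. Recovering the metric requires arbitrarily large $N$. Our main theorem says that along a curve this factor can be removed without any loss in the constant.

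\begin{thm}[The intrinsic observable distance]
\label{thm:main}
Let $X,Y\in\cX$. Every curve from $X$ to $Y$ in $(\bar\cX,\dconc)$ has length at least $\dGP(X,Y)$, and some curve contained in $\cX$ has exactly this length. Moreover, every curve in $(\cX,\dconc)$ has the same length, finite or infinite, with respect to $\dconc$ and $\dGP$.
\end{thm}

No bound on dimension, diameter, or curvature is assumed, and the spaces need not be compact.

\begin{cor}[The geodesic problem]
\label{cor:geodesic}
Two mm-spaces $X$ and $Y$ are joined by a $\dconc$-geodesic, in $\cX$ or in $\bar\cX$, if and only if $\dconc(X,Y)=\dGP(X,Y)$. This fails already for two spaces with four points each. Neither $(\cX,\dconc)$ nor $(\bar\cX,\dconc)$ is bi-Lipschitz equivalent to a length space.
\end{cor}

The failure occurs near every point: each $\dconc$-ball contains spaces whose intrinsic distance is arbitrarily close to the largest possible value $1$ (Proposition~\ref{prop:everywhere}). Table~\ref{tab:summary} compares Theorem~\ref{thm:main} with its discrete form and with two results that mark its limits.

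\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}llll@{}}
\toprule
connection & hypothesis & conclusion & theorem\\
\midrule
curve & finite length & length $\ge\dGP$ & \ref{thm:main}\\
fine chains & totally bounded family & length $\ge\dGP$ & \ref{thm:chains}\\
\midrule
curve & modulus weaker than Lipschitz & may be $\Box$-discontinuous & \ref{thm:modulus}\\
fine chains & bounded diameter only & length$/\dGP$ may tend to $0$ & \ref{thm:railway}\\
\bottomrule
\end{tabular}
\medskip
\caption{Ways of connecting two mm-spaces. Lengths, moduli, and total boundedness refer to $\dconc$.}
\label{tab:summary}
\end{table}

The mechanism has a parallel in Yokota's analysis of high-dimensional Poincar\'e balls \cite[Section~3]{Yokota}. There an observable on a radial interval times a sphere is read as a random profile on the interval, and compactness reduces the profiles to finitely many. Separated blocks of directions become the branches of a star-shaped railway space. Yokota also observes that a single mm-space cannot carry arbitrarily fine systems of such branches. Here the interval is the time parameter of the curve, and the sphere is replaced by a probability space that couples all times. Each profile jumps at rate at most $1$. If several profiles together jumped at a higher rate, then sorting the sample points by their jump times would produce light, separated branches of positive total mass. A finite net of observables rules this out. We run the argument twice, first obtaining the rate $3$ and then using that bound to obtain the rate $1$.

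The curves of minimal length come from \cite{KNS}, and the coupling formulas for the distances are due to Nakajima \cite{Nakajima}. Representing a curve by a random path is familiar for Wasserstein spaces \cite{Lisini}, ultralimits of observables appear in \cite{Elek}, and the averaging over signs in Lemma~\ref{lem:branches} is a standard device for empirical processes (see \cite{Talagrand}). The new steps are the construction of a common exceptional event in Lemma~\ref{lem:merge} and Proposition~\ref{prop:common}, and the examples of Section~\ref{sec:sharp}.

\section{Preliminaries}

\subsection{mm-Spaces and observables}

\begin{defn}[mm-Space {\cite[Chapter~2]{ShioyaBook}}]
An \emph{mm-space} $X$ is a complete separable metric space $(X,d_X)$ together with a fully supported Borel probability measure $\mu_X$. The set $\cX$ consists of these spaces up to measure-preserving isometry. An \emph{observable} is an element of the set $\Lip_1(X)$ of real $1$-Lipschitz functions on $X$.
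\end{defn}

For $c\ge0$, the space $cX$ has metric $cd_X$. We always identify points at distance zero, so that $0X$ is the one-point space $*$. By McShane's theorem, a $1$-Lipschitz function on a subset extends to an observable. Truncation at height $R$ is written
\[\tau_R(x)\coloneqq\max\{-R,\min\{x,R\}\}.\]
Identities between random variables and inclusions between events are understood up to null sets.

\subsection{Observable and Gromov--Prokhorov distances}

The \emph{Ky Fan distance} $\dKF(f,g)$ between real random variables is the least $\varepsilon\ge0$ such that $\PP(|f-g|>\varepsilon)\le\varepsilon$.

\begin{defn}[Observable distance {\cite[Theorem~5.2]{Nakajima}}]
A coupling $\pi$ of $\mu_X$ and $\mu_Y$ turns $\Lip_1(X)$ and $\Lip_1(Y)$ into sets of random variables on $(X\times Y,\pi)$. The \emph{observable distance} $\dconc(X,Y)$ is the minimum over $\pi$ of the Hausdorff distance between these sets with respect to $\dKF$. A minimizing coupling exists and is called \emph{optimal}.
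\end{defn}

\begin{defn}[Box and Gromov--Prokhorov distances {\cite[Proposition~4.4]{Nakajima}, \cite{Lohr}}]
The \emph{distortion} $\dis S$ of $S\subset X\times Y$ is the supremum of $|d_X(x,x')-d_Y(y,y')|$ over $(x,y),(x',y')\in S$. With $\pi$ ranging over couplings and $S$ over closed sets,
\begin{align*}
\Box(X,Y)&=\inf_{\pi,S}\max\{1-\pi(S),\ \dis S\},\\
\dGP(X,Y)&=\inf_{\pi,S}\max\{1-\pi(S),\ \tfrac12\dis S\}.
\end{align*}
\end{defn}

In particular, $\dGP\le\Box\le2\dGP$, and all three distances are at most $1$. The next two lemmas are standard, and we include their short proofs.

\begin{lem}
\label{lem:comparison}
For all $X,Y\in\cX$, we have $\dconc(X,Y)\le\dGP(X,Y)$.
\end{lem}
\begin{proof}
Suppose that $\pi(S)\ge1-\varepsilon>0$ and $\dis S\le2\varepsilon$. Given $f\in\Lip_1(X)$, put
\[g(y)\coloneqq\varepsilon+\inf_{(u,v)\in S}\{f(u)+d_Y(v,y)\}.\]
For $(x,y)\in S$, the infimum lies between $f(x)-2\varepsilon$ and $f(x)$. Hence $g$ is finite and $1$-Lipschitz, and $|f(x)-g(y)|\le\varepsilon$ on $S$. The same construction works with $X$ and $Y$ exchanged.
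\end{proof}

\begin{lem}[Uniform compactness of observables]
\label{lem:nets}
Let $\cK\subset\cX$ be totally bounded for $\dconc$, and let $R,\varepsilon>0$. There is $M$ such that no $X\in\cK$ has more than $M$ observables that are bounded by $R$ and have mutual $L^1(\mu_X)$-distances greater than $\varepsilon$.
\end{lem}
\begin{proof}
For a single space, apply the Arzel\`a--Ascoli theorem on a compact set of nearly full mass. In general, put $\eta\coloneqq\varepsilon/(3+6R)$ and choose a finite $\eta$-net of $\cK$. Couple $X$ optimally to a member $X'$ of the net with $\dconc(X,X')\le\eta$. After truncation by $\tau_R$, an observable of $X$ bounded by $R$ is approximated by an observable of $X'$ with $L^1$-error arbitrarily close to $\eta+2R\eta=\varepsilon/3$, or smaller. An $\varepsilon$-separated family on $X$ therefore yields an $\varepsilon/4$-separated family of the same size on $X'$.
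\end{proof}

\subsection{Curves and chains}

A \emph{curve} in a metric space is a continuous map $\gamma$ from a compact interval. Its \emph{length} is the supremum of $\sum_id(\gamma(t_{i-1}),\gamma(t_i))$ over all partitions, and we use this formula for discontinuous maps as well. The \emph{intrinsic distance} between two points is the infimum of the lengths of the curves joining them. The space is a \emph{length space} if this equals the given distance. A \emph{geodesic} is a curve whose length is the distance between its endpoints.

\begin{defn}[Chains]
A \emph{chain} from $X$ to $Y$ is a finite sequence $X=X_0,X_1,\dots,X_n=Y$ in $\cX$. Its \emph{mesh} and its \emph{length} are the maximum and the sum of the numbers $\dconc(X_{i-1},X_i)$.
\end{defn}

\section{Rigidity of rectifiable curves}
\label{sec:rigidity}

We first place the observables at all times on one probability space. We then show that their exceptional events over an interval $I$ lie in a single event of probability at most $|I|$, the length of $I$. The complement of that event gives the relation required in the definition of $\dGP$.

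\begin{defn}[Profiles and admissible families]
Let $(A_t)_{t\in[0,T]}$ be sets of bounded real random variables on a probability space $(\Omega,\PP)$. A \emph{profile} is a family $f=(f_t)_{t\in[0,T]}$ with $f_t\in A_t$ and
\[\PP(|f_t-f_s|>|t-s|)\le|t-s|\qquad(s,t\in[0,T]).\]
The family $(A_t)$ is \emph{admissible} if the following hold for every $t$.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item We have $0\in A_t$. If $g_1,\dots,g_N\in A_t$ and $\Phi\colon(\R^N,\|\cdot\|_\infty)\to\R$ is $1$-Lipschitz, then $\Phi(g_1,\dots,g_N)\in A_t$.
\item For each $R>0$, the set $\{g\in A_t\mid |g|\le R\}$ is totally bounded in $L^1(\PP)$.
\item For each $g\in A_t$, there is a profile $f$ with $f_t=g$.
\end{enumerate}
\end{defn}

\begin{prop}[Limit of fine chains]
\label{prop:limit}
Let $\cK\subset\cX$ be totally bounded for $\dconc$, and let $T>0$. Suppose that $X$ and $Y$ are joined by chains in $\cK$ of length less than $T$ and of arbitrarily small mesh. Then there are an admissible family $(A_t)_{t\in[0,T]}$ and random points $\xi\in X$ and $\eta\in Y$, with laws $\mu_X$ and $\mu_Y$, such that
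\begin{align*}
A_0&=\{\varphi(\xi)\mid\varphi\in\Lip_1(X)\text{ is bounded}\},\\
A_T&=\{\psi(\eta)\mid\psi\in\Lip_1(Y)\text{ is bounded}\}.
\end{align*}
\end{prop}

The construction glues optimal couplings along each chain and takes limits of joint laws. It is carried out in Section~\ref{sec:appendix}.

Fix an admissible family. Disjoint events behave like separate branches if an observable can be made positive or negative on each of them at will. The next lemma bounds the total mass of light branches.

\begin{lem}[Mass of light branches]
\label{lem:branches}
For $t\in[0,T]$ and $h,\theta>0$, there is $\kappa>0$ with the following property. Let $B_1,\dots,B_q$ be disjoint events of probability at most $\kappa$, and let $\ell\ge0$. Suppose that for every $\sigma\in\{-1,1\}^q$ there is $u\in A_t$ such that
\begin{equation}\label{eq:signs}
\sum_{i=1}^q\PP\bigl(B_i\cap\{\sigma_iu<h\}\bigr)\le\ell.
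\end{equation}
Then $\sum_i\PP(B_i)\le2\ell+\theta$.
\end{lem}
\begin{proof}
By (A2), the set $\{g\in A_t\mid|g|\le h\}$ contains an $h\theta/2$-net $v_1,\dots,v_M$ for the $L^1$-norm. Take $\kappa\coloneqq\theta^2/(4M)$. Write $p\coloneqq\sum_i\PP(B_i)$ and $\chi_\sigma\coloneqq\sum_i\sigma_i\one_{B_i}$. If $u$ satisfies \eqref{eq:signs}, then $\EE[\chi_\sigma\tau_h(u)]\ge h(p-2\ell)$. Replacing $\tau_h(u)$ by a nearest element of the net gives
\[\max_j|\EE[\chi_\sigma v_j]|\ge h(p-2\ell-\theta/2)\qquad\text{for every }\sigma.\]
On the other hand,
\[2^{-q}\sum_\sigma\sum_{j=1}^M\bigl(\EE[\chi_\sigma v_j]\bigr)^2=\sum_{j=1}^M\sum_{i=1}^q\bigl(\EE[\one_{B_i}v_j]\bigr)^2\le Mh^2\kappa=\frac{h^2\theta^2}4.\]
So the maximum is at most $h\theta/2$ for some $\sigma$, and $p\le2\ell+\theta$.
\end{proof}

For an interval $I=[s,t]\subset[0,T]$ with $s<t$, write $\Delta_If\coloneqq f_t-f_s$. The \emph{exceptional event} of a profile $f$ on $I$ is
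\[V_I(f)\coloneqq\{|\Delta_If|>|I|\},\]
and it has probability at most $|I|$. Let $E_I$ be the essential union of the events $V_I(f)$ over all profiles. Thus $E_I$ is the union of countably many of them and contains each of them up to a null set. If $I'$ and $I''$ are the two halves of $I$, the triangle inequality gives
\begin{equation}\label{eq:halves}
V_I(f)\subset V_{I'}(f)\cup V_{I''}(f),\qquad E_I\subset E_{I'}\cup E_{I''}.
\end{equation}
The \emph{dyadic subintervals} of $I$ are $I$ and the intervals obtained from it by repeated halving.

\begin{lem}[Merging exceptional events]
\label{lem:merge}
Let $f^1,\dots,f^N$ be profiles and let $C>0$. Suppose that events $W_J$, indexed by the dyadic subintervals $J$ of $I$, satisfy
\begin{equation}\label{eq:control}
\bigcup_{l=1}^NV_J(f^l)\subset W_J\subset W_{J'}\cup W_{J''},\qquad\PP(W_J)\le C|J|,
\end{equation}
where $J'$ and $J''$ are the halves of $J$. Then the following hold.
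\begin{enumerate}[label=\textup{(\roman*)}]
\item $\PP\bigl(\bigcup_lV_I(f^l)\bigr)\le3|I|$.
\item If also $E_J\subset W_J$ for every $J$, then $\PP\bigl(\bigcup_lV_I(f^l)\bigr)\le|I|$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $F\coloneqq(f^1,\dots,f^N)$. We fix $\theta\in(0,1)$ and estimate the probability of
\[U\coloneqq\{\|\Delta_IF\|_\infty>|I|+\theta\}.\]

\textbf{Step 1: choice of scales.}
Let $\cD_n$ be the set of dyadic subintervals of length $2^{-n}|I|$, and put $Z_n\coloneqq\sum_{J\in\cD_n}\one_{W_J}$. By \eqref{eq:control}, $Z_n$ is nondecreasing in $n$ and $\EE Z_n\le C|I|$. Hence $Z_n$ almost surely becomes equal to a finite limit $Z$. Choose $a>0$ with $\PP(aZ>\theta)\le\theta$, and put
\[h\coloneqq\frac{\theta a}{11N}.\]
Next choose $m$ such that
\[w\coloneqq2^{-m}|I|\le h,\qquad\PP(Z_m\ne Z)\le\theta.\]
We call the members of $\cD_m$ \emph{windows}. Apply Lemma~\ref{lem:branches} at the right endpoint of each window, with parameters $h$ and $2^{-m}\theta$, and let $\kappa$ be the least of the resulting constants. Finally, fix $n\ge m$ with $C2^{-n}|I|\le\kappa$.

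For each window $K$, the number of $J\in\cD_n$ inside $K$ for which $W_J$ occurs is at least $\one_{W_K}$. On $\{Z_m=Z\}$, these two quantities have the same sum over $K$, so they agree. Therefore:
\begin{equation}\label{eq:single}
\text{on $\{Z_m=Z\}$, at most one $W_J$ with $J\in\cD_n$ occurs in each window.}
\end{equation}

\textbf{Step 2: one function detects the jumps.}
If $\|\Delta_JF\|_\infty\le a$ for all $J\in\cD_n$, then $\|\Delta_IF\|_\infty\le|I|+aZ_n$. Thus, on $U\cap\{aZ\le\theta\}$, some $J\in\cD_n$ satisfies $\|\Delta_JF\|_\infty>a$.

Let $c$ be uniformly distributed in $[-1/N,1/N]^N$. For a fixed $z\in\R^N$ with $\|z\|_\infty>a$, the probability that $|c\cdot z|\le\theta a/N$ is at most $\theta$. To see this, condition on all coordinates of $c$ except one at which $|z_l|>a$. By Fubini's theorem, we can therefore fix $c$ so that $f_t\coloneqq c\cdot F_t$ satisfies
\begin{equation}\label{eq:detect}
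\PP\bigl(|\Delta_Jf|>11h\text{ for some }J\in\cD_n\bigr)\ge\PP(U)-2\theta.
\end{equation}
The family $f$ need not be a profile. However, $\|c\|_1\le1$, so $f_t\in A_t$ for every $t$, and $|\Delta_Jf|\le|J|$ outside $W_J$.

\textbf{Step 3: construction of branches.}
For $J=[s,t]\in\cD_n$, apply (A3) to $f_s$. This gives $g_J\in A_t$ such that $D_J\coloneqq\{|g_J-f_s|>|J|\}$ has probability at most $|J|$. Put
\[G\coloneqq\{Z_m=Z\}\setminus\bigcup_{J\in\cD_n}D_J,\qquad B_J\coloneqq G\cap\{|\Delta_Jf|>11h\}.\]
By \eqref{eq:detect},
\begin{equation}\label{eq:mass}
\sum_{J\in\cD_n}\PP(B_J)\ge\PP(U)-|I|-3\theta.
\end{equation}
Since $|J|\le h$, we have $B_J\subset W_J$. Hence $\PP(B_J)\le\kappa$, and by \eqref{eq:single} the events $B_J$ belonging to one window are disjoint.

For $J=[s,t]\in\cD_n$, condition (A1) shows that
\[b_J\coloneqq\tau_{2h}\bigl(\tfrac12|f_t-g_J|-3h\bigr)\]
belongs to $A_t$. We have $|f_t-g_J|\ge10h$ on $B_J$ and $|f_t-g_J|\le2h$ on $G\setminus W_J$. Using \eqref{eq:single} again, we obtain
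\begin{equation}\label{eq:bump}
b_J=2h\ \text{ on }B_J,\qquad b_J=-2h\ \text{ on }B_{\tilde J}
\end{equation}
for every other $\tilde J\in\cD_n$ in the same window as $J$.

\textbf{Step 4: transport to the end of a window.}
Fix a window, and list its subintervals from $\cD_n$ in order as $J_i=[t_{i-1},t_i]$, $1\le i\le q$. Write $B_i$ and $b_i$ for $B_{J_i}$ and $b_{J_i}$. Given $\sigma\in\{-1,1\}^q$, we construct $u_i\in A_{t_i}$ with $|u_i|\le2h$, starting from $u_0\coloneqq0$.

Choose a profile whose value at $t_{i-1}$ is $u_{i-1}$, and let $v_i$ be its value at $t_i$, truncated by $\tau_{2h}$. The event $L_i\coloneqq\{|v_i-u_{i-1}|>|J_i|\}$ is contained in the exceptional event of this profile on $J_i$. Hence
\[\PP(L_i)\le|J_i|,\qquad L_i\subset E_{J_i}.\]
Define
\[u_i\coloneqq\sigma_i\max\{\sigma_iv_i,b_i\}\in A_{t_i}.\]
By \eqref{eq:bump}, we have $u_i=2h\sigma_i$ on $B_i$, and $u_i=v_i$ on $B_j$ for $j\ne i$. It follows that
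\[\sigma_ju_q\ge2h-w\ge h\qquad\text{on }B_j\setminus\bigcup_{i>j}L_i.\]
The $B_j$ are disjoint and $\PP(\bigcup_iL_i)\le w$, so $u_q$ satisfies \eqref{eq:signs} with $\ell=w$. Under the assumption of (ii), we have $L_i\subset W_{J_i}$, and this event is disjoint from $B_j$ for $i\ne j$ by \eqref{eq:single}. In that case $u_q$ satisfies \eqref{eq:signs} with $\ell=0$.

Now apply Lemma~\ref{lem:branches} and sum over the $2^m$ windows. The left-hand side of \eqref{eq:mass} is at most $2|I|+\theta$ in case (i) and at most $\theta$ in case (ii). Thus $\PP(U)\le3|I|+4\theta$ in case (i) and $\PP(U)\le|I|+4\theta$ in case (ii). As $\theta\downarrow0$, the event $U$ increases to $\bigcup_lV_I(f^l)$.
\end{proof}

\begin{prop}[A common exceptional event]
\label{prop:common}
For every admissible family and every interval $I\subset[0,T]$, we have $\PP(E_I)\le|I|$.
\end{prop}
\begin{proof}
Given profiles $f^1,\dots,f^N$, the events $W_J\coloneqq\bigcup_lV_J(f^l)$ satisfy \eqref{eq:control} with $C=N$, by \eqref{eq:halves}. The bound in Lemma~\ref{lem:merge}(i) does not depend on $N$. Since $E_I$ is a countable union of exceptional events, we get $\PP(E_I)\le3|I|$ for every interval $I$.

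This bound and \eqref{eq:halves} show that $W_J\coloneqq E_J$ satisfies \eqref{eq:control} with $C=3$, for every finite set of profiles. Lemma~\ref{lem:merge}(ii) now applies, and passing to the countable union once more gives $\PP(E_I)\le|I|$.
\end{proof}

\begin{thm}[Fine chains in a totally bounded family]
\label{thm:chains}
Let $\cK\subset\cX$ be totally bounded for $\dconc$. If $X$ and $Y$ are joined by chains in $\cK$ of length less than $T$ and of arbitrarily small mesh, then $\dGP(X,Y)\le T$.
\end{thm}
\begin{proof}
We may assume that $T<1$. Take $(A_t)$, $\xi$, and $\eta$ from Proposition~\ref{prop:limit}, and put $G\coloneqq\Omega\setminus E_{[0,T]}$. Let $\pi$ be the law of $(\xi,\eta)$, and let $S$ be the support of the measure $(\xi,\eta)_*(\PP|_G)$. By Proposition~\ref{prop:common},
\[\pi(S)\ge\PP(G)\ge1-T.\]

Let $(x,y),(x',y')\in S$, and put $\varphi\coloneqq\min\{d_X(x,\cdot),d_X(x,x')\}$. A profile that starts at $\varphi(\xi)$ ends at $\psi(\eta)$ for some $\psi\in\Lip_1(Y)$. By the definition of $E_{[0,T]}$, we have $|\varphi(\xi)-\psi(\eta)|\le T$ almost surely on $G$. By continuity, $|\varphi(u)-\psi(v)|\le T$ for every $(u,v)\in S$. Hence
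\[d_X(x,x')=\varphi(x')-\varphi(x)\le\psi(y')-\psi(y)+2T\le d_Y(y,y')+2T.\]
Profiles with a prescribed value at time $T$ give the same inequality with $X$ and $Y$ exchanged. Thus $\dis S\le2T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma\colon[0,1]\to\bar\cX$ be a curve from $X$ to $Y$ of finite length $L$, and let $T>L$. For $k\ge1$ and $0\le i\le k$, choose $X_i^k\in\cX$ within distance $(T-L)/(3k)$ of $\gamma(i/k)$, with $X_0^k=X$ and $X_k^k=Y$. These chains have length less than $T$, and their meshes tend to zero. Every neighborhood of the compact image of $\gamma$ contains all but finitely many of the $X_i^k$, so these spaces form a totally bounded family. Theorem~\ref{thm:chains} gives $\dGP(X,Y)\le T$, and hence $\dGP(X,Y)\le L$.

Any two mm-spaces are joined by a $\Box$-geodesic \cite{KNS}. The map $X\mapsto\frac12X$ is an isometry of $(\cX,\dGP)$ onto $(\cX,\Box)$, so $X$ and $Y$ are also joined by a $\dGP$-geodesic. By Lemma~\ref{lem:comparison}, it is a curve for $\dconc$ of length at most $\dGP(X,Y)$.

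Finally, let $\gamma$ be a curve in $(\cX,\dconc)$. Applying the lower bound to each interval of a partition and summing shows that its $\dGP$-length is at most its $\dconc$-length. Lemma~\ref{lem:comparison} gives the opposite inequality.
\end{proof}

\section{Completion of the solution to the geodesic problem}

\subsection{Finite spaces}

To deduce Corollary~\ref{cor:geodesic}, we need pairs on which the two distances differ. For $m\ge2$, give $Q_m\coloneqq\{\pm1,\dots,\pm m\}$ the uniform measure. For $r\in[7,8]$, define a metric by
\[e_r(x,-x)\coloneqq r,\qquad e_r(x,y)\coloneqq4\quad(y\ne\pm x),\]
and call the resulting mm-space $Q_{m,r}$.

\begin{lem}
\label{lem:finite}
We have $\dconc(Q_{m,8},Q_{m,7})\le1/(2m)$ and $\dGP(Q_{m,8},Q_{m,7})=1/2$.
\end{lem}
\begin{proof}
Use the diagonal coupling. Every observable for $e_7$ is one for $e_8$. Suppose that $f$ is an observable for $e_8$ but not for $e_7$, so that $f(x)-f(-x)>7$ for some $x$. The values of $f$ at the other points lie in $[f(x)-4,f(-x)+4]$, an interval of length less than $1$. Thus $f$ is $1$-Lipschitz for $e_7$ on $Q_m\setminus\{x\}$. McShane's theorem gives the first estimate.

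The diagonal has distortion $1$, so $\dGP\le1/2$. If a relation has distortion less than $1$, then its projection to $Q_{m,8}$ contains no pair $\{x,-x\}$. Its mass is therefore at most $1/2$ under every coupling.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:geodesic}]
The criterion is immediate from Theorem~\ref{thm:main}, and Lemma~\ref{lem:finite} with $m=2$ gives the four-point example. Suppose that $d$ is a length metric on $\cX$ or $\bar\cX$ with $c\,\dconc\le d\le C\dconc$, where $c>0$. Comparing lengths gives $c\,\dGP\le d\le C\dconc$ on $\cX$. This contradicts Lemma~\ref{lem:finite} for large $m$.
\end{proof}

\subsection{Spherical factors and ideal points}

Equip the unit sphere $S^n\subset\R^{n+1}$ with the chord metric and the uniform measure. Products carry the sum of the metrics and the product measure.

\begin{lem}
\label{lem:sphere}
For $X\in\cX$ and $r\ge0$, we have $\dconc(X\times rS^n,X)\le(r^2/n)^{1/3}$.
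\end{lem}
\begin{proof}
Couple the spaces by the projection. Observables of $X$ pull back to observables of the product. Conversely, the spherical mean $g(x)$ of an observable $f(x,\cdot)$ is an observable of $X$. The first nonzero eigenvalue of $S^n$ is $n$, so the Poincar\'e inequality gives $\|f-g\|_2^2\le r^2/n$. Apply Chebyshev's inequality.
\end{proof}

\begin{prop}[Failure near every point]
\label{prop:everywhere}
For every $X\in\cX$, there are $X_n\in\cX$ such that $\dconc(X_n,X)\to0$, while the intrinsic distance from $X_n$ to $X$ tends to $1$.
\end{prop}
\begin{proof}
Take $X_n\coloneqq X\times n^{1/4}S^n$. Lemma~\ref{lem:sphere} gives the first assertion. Fix $\varepsilon>0$ and a compact set $K\subset X$ of mass at least $1-\varepsilon$. If $S\subset X_n\times X$ has distortion at most $2$, then the points of $X_n$ related to $K$ form a set of diameter at most $\diam K+2$. Their spherical coordinates lie in a cap of radius $(\diam K+2)n^{-1/4}$, whose measure tends to zero. Thus $\pi(S)\le\varepsilon+o(1)$, uniformly in $\pi$ and $S$. It follows that $\dGP(X_n,X)\to1$, and Theorem~\ref{thm:main} applies.
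\end{proof}

\begin{cor}
No point of $\bar\cX\setminus\cX$ can be reached from inside $\cX$ in finite length. That is, if $\gamma\colon[0,1]\to\bar\cX$ is a curve of finite length with $\gamma([0,1))\subset\cX$, then $\gamma(1)\in\cX$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:main}, $\gamma(t)$ is Cauchy for $\dGP$, and hence for $\Box$, as $t\uparrow1$. The box distance is complete \cite[Chapter~4]{ShioyaBook}. By Lemma~\ref{lem:comparison}, the box limit is $\gamma(1)$.
\end{proof}

\subsection{The space of pyramids}

The same question can be asked about Gromov's compactification $\Pi$ of $\cX$. Here the answer is also negative, for an elementary reason that does not involve Theorem~\ref{thm:main}.

Write $Y\prec X$ if $Y$ is the image of $X$ under a measure-preserving $1$-Lipschitz map. The elements of $\Pi$, called \emph{pyramids}, are the nonempty $\Box$-closed subsets of $\cX$ that are directed and downward closed for $\prec$. Let $\cX_k$ consist of the mm-spaces that embed isometrically in $([-k,k]^k,\|\cdot\|_\infty)$. Let $H_k(\cP,\cQ)$ be the Hausdorff distance for $\Box$ between $\cP\cap\cX_k$ and $\cQ\cap\cX_k$. Shioya's metric on $\Pi$ \cite[Section~3]{ShioyaSpheres} is
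\[\rho\coloneqq\sum_{k\ge1}\frac{H_k}{2^{k+2}k}.\]

\begin{prop}
The space $(\Pi,\rho)$ is not geodesic.
\end{prop}
\begin{proof}
Let $P_l$ have two points of equal mass at distance $l\ge0$. For $L\in[0,\infty]$, let $\cP_L$ be the pyramid of all $P_l$ with $l\le L$. A relation of mass greater than $1/2$ projects onto both spaces, so $\Box(P_l,P_{l'})=\min\{1/2,|l-l'|\}$. Hence
\[H_k(\cP_L,\cP_{L'})=\min\bigl\{1/2,\ |\min\{L,2k\}-\min\{L',2k\}|\bigr\}.\]
Suppose that $\rho(\cP_2,\cQ)+\rho(\cQ,\cP_4)=\rho(\cP_2,\cP_4)$. The same equality then holds for each $H_k$. For $k=1$, it gives $\cQ\cap\cX_1=\cP_2$. Thus every $[-1,1]$-valued observable on a member of $\cQ$ is constant or takes two values with equal probability. Each member of $\cQ$ is therefore some $P_l$, and $\cQ=\cP_L$ with $L\ge2$. For $k=3$ and $L'\coloneqq\min\{L,6\}$, the equality reads
\[\min\{1/2,L'-2\}+\min\{1/2,|L'-4|\}=1/2.\]
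This forces $L\in\{2,4\}$. So no pyramid lies strictly between $\cP_2$ and $\cP_4$.
\end{proof}

\section{Sharpness of the hypotheses}
\label{sec:sharp}

By Theorem~\ref{thm:main}, a Lipschitz curve for $\dconc$ is Lipschitz for $\dGP$ with the same constant. A modulus that is weaker by an unbounded factor does not even imply continuity for $\dGP$.

\begin{thm}[Sharpness of the Lipschitz condition]
\label{thm:modulus}
Let $\omega\colon(0,1]\to(0,\infty)$ be nondecreasing, with $\omega(s)\to0$ and $\omega(s)/s\to\infty$ as $s\downarrow0$. There is a curve $(X_t)_{t\in[0,1]}$ in $(\cX,\dconc)$ such that
\[\dconc(X_s,X_t)\le\omega(|s-t|)\quad(s\ne t),\qquad\limsup_{t\downarrow0}\dGP(X_t,X_0)\ge\frac12.\]
\end{thm}
\begin{proof}
For $k\ge0$, choose $s_k\in(0,1]$ such that $2^{k+2}s\le\omega(s)/2$ for $s\le s_k$. Then choose $n_k$ with $2n_k^{-1/3}\le\omega(s_k)/2$. On $I_k\coloneqq[2^{-k-1},2^{-k}]$, let $r(t)$ be the tent function that vanishes at the endpoints and equals $1$ at the midpoint. Put $X_t\coloneqq r(t)S^{n_k}$ for $t\in I_k$, and $X_0\coloneqq*$.

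For distinct $s,t\in I_k$, Lemmas~\ref{lem:comparison} and~\ref{lem:sphere} give
\[\dconc(X_s,X_t)\le\min\{2^{k+2}|s-t|,\ 2n_k^{-1/3}\}\le\tfrac12\omega(|s-t|).\]
The space at each endpoint of $I_k$ is $*$. For general $s$ and $t$, passing through $*$ therefore gives the bound $\omega(|s-t|)$. A subset of $S^n$ of diameter less than $1$ lies in a hemisphere, so $\dGP(S^n,*)\ge1/2$. Evaluating at the midpoints of the $I_k$ proves the last assertion.
\end{proof}

Total boundedness entered Theorem~\ref{thm:chains} only through the bound on light branches. If the number of branches may grow as the mesh shrinks, there are shortcuts. The construction below replaces every point by the tips of a finite star, a discrete version of the railway spaces of \cite{Yokota}.

\begin{thm}[Shortcuts through many branches]
\label{thm:railway}
Let $q\ge2$ be an integer and put $m\coloneqq q^2$. The spaces $Q_{m,8}$ and $Q_{m,7}$, whose intrinsic distance is $1/2$, are joined by chains of length at most $2/q$ and of arbitrarily small mesh. All spaces in these chains are finite and have diameter at most $9$.
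\end{thm}
\begin{proof}
Put $h\coloneqq1/q$, fix $M\ge1$, and give $Q_m\times\{1,\dots,M\}$ the uniform measure. For $r\in[7,8]$ and $s\in[0,h]$, let $R(r,s)$ be this space with the distance
\[d((x,i),(y,i'))\coloneqq e_r(x,y)+s\one_{\{i\ne i'\}}.\]
Then $R(r,0)=Q_{m,r}$, and $\dconc(R(r,s),R(r,s'))\le|s-s'|/2$ by Lemma~\ref{lem:comparison}. We can thus pass from $Q_{m,8}$ to $R(8,h)$, and from $R(7,h)$ to $Q_{m,7}$, by arbitrarily fine chains of total length at most $h$.

Let $r\in\{7,7+h,\dots,8-h\}$. We pass from $R(r+h,h)$ to $R(r,h)$ one branch at a time. For $0\le j\le M$, define
\[d_j((x,i),(y,i'))\coloneqq h\one_{\{i\ne i'\}}+\begin{cases}e_{r+h}(x,y),&\min\{i,i'\}>j,\\ e_r(x,y),&\min\{i,i'\}\le j.\end{cases}\]
The triangle inequality needs checking only when the two outer labels exceed $j$ and the middle label does not. In that case it follows from
\[2h+e_r(x,y)+e_r(y,z)\ge h+e_{r+h}(x,z).\]
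The metrics $d_0$ and $d_M$ are those of $R(r+h,h)$ and $R(r,h)$. We have $d_j\le d_{j-1}$, and the two differ only on pairs $(x,i),(-x,i')$ with $\min\{i,i'\}=j$.

Suppose that $f$ is an observable for $d_{j-1}$ but not for $d_j$. Then $f(x,i)-f(-x,i')>7$ for some such pair. Every point over $Q_m\setminus\{x,-x\}$ is within distance $5$ of both members of this pair. The values of $f$ at those points therefore lie in an interval of length less than $3$. Hence every pair on which $f$ fails to be $1$-Lipschitz for $d_j$ contains $(x,j)$ or $(-x,j)$. These two points have total mass $1/(mM)$. Removing them and applying McShane's theorem shows that the step from $d_{j-1}$ to $d_j$ has observable distance at most $1/(mM)$.

There are $qM$ such steps in all, of total length at most $q/m=1/q$. The whole chain has length at most $2/q$, and its mesh is as small as we wish when $M$ is large.
\end{proof}

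\section{Appendix: the limit of fine chains}
\label{sec:appendix}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
\textbf{Step 1: discrete profiles.}
Take chains $X_0^k,\dots,X_{n_k}^k$ as in the hypothesis, with meshes tending to zero. Their lengths are less than $T$. After appending copies of $Y$ if necessary, we can therefore choose times $0=t_0^k<\dots<t_{n_k}^k=T$ and numbers $\delta_k\to0$ such that
\[\dconc(X_{i-1}^k,X_i^k)<t_i^k-t_{i-1}^k\le\delta_k.\]
By the gluing lemma, there are random points $\xi_i^k\in X_i^k$ on a probability space $\Omega_k$ such that each consecutive pair is optimally coupled. For $t\in[0,T]$, let $i$ be the largest index with $t_i^k\le t$, and put
\[A_t^k\coloneqq\{\varphi(\xi_i^k)\mid\varphi\in\Lip_1(X_i^k)\text{ is bounded}\}.\]

Let $g\in A_s^k$ satisfy $|g|\le R$. Starting from $g$, move along the chain in both directions. At each step choose an approximating observable on the next space and truncate it by $\tau_R$. The triangle inequality for $\dKF$ gives $f_t^k\in A_t^k$ with
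\begin{equation}\label{eq:discrete}
f_s^k=g,\qquad|f_t^k|\le R,\qquad\dKF(f_t^k,f_u^k)\le|t-u|+\delta_k.
\end{equation}

\textbf{Step 2: the limit space.}
Fix a free ultrafilter $\mathcal U$ on the positive integers. Let $\mathcal S$ be the set of sequences $g=(g^k)$, where $g^k$ is a random variable on $\Omega_k$ and $\sup_k\|g^k\|_\infty<\infty$. For $g_1,\dots,g_N\in\mathcal S$, the laws of
\[(\xi_0^k,\xi_{n_k}^k,g_1^k,\dots,g_N^k)\in X\times Y\times\R^N\]
are tight, so they converge weakly along $\mathcal U$. These limits form a consistent system. Kolmogorov's extension theorem provides a probability space $(\Omega,\PP)$ with random points $\xi,\eta$ and random variables $g^\infty$, $g\in\mathcal S$, having these joint laws. Define
\[A_t\coloneqq\{g^\infty\mid g\in\mathcal S\text{ and }g^k\in A_t^k\text{ for every }k\}.\]

\textbf{Step 3: admissibility.}
By the Portmanteau theorem, a closed condition on finitely many of the variables holds almost surely in the limit if it does so for every $k$. Hence $g\mapsto g^\infty$ commutes with continuous functions of finitely many variables, which proves (A1). Weak convergence also gives
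\begin{equation}\label{eq:L1}
\|g_1^\infty-g_2^\infty\|_1=\lim_{\mathcal U}\|g_1^k-g_2^k\|_1.
\end{equation}
An element of $A_t$ bounded by $R$ can be represented, after truncation, by a sequence bounded by $R$. By \eqref{eq:L1}, finitely many such elements with mutual distances greater than $\varepsilon$ yield a family with the same properties in some $A_t^k$. Lemma~\ref{lem:nets} bounds their number, and (A2) follows.

For (A3), let $g^\infty\in A_s$, apply \eqref{eq:discrete} to each $g^k$ with a common bound $R$, and put $f_t\coloneqq f_t^\infty$. Then $f_s=g^\infty$. For every $\varepsilon>0$, the Portmanteau theorem gives
\[\PP(|f_t-f_u|>|t-u|+\varepsilon)\le|t-u|.\]
Letting $\varepsilon\downarrow0$ shows that $f$ is a profile.

\textbf{Step 4: the endpoints.}
For a bounded $\varphi\in\Lip_1(X)$, the sequence $(\varphi(\xi_0^k))$ has limit variable $\varphi(\xi)$, so $\varphi(\xi)\in A_0$. Conversely, let $\varphi_k\in\Lip_1(X)$ be uniformly bounded. Along $\mathcal U$, these functions converge pointwise to a bounded $\varphi\in\Lip_1(X)$. The convergence is uniform on compact sets, and so it also holds in $L^1(\mu_X)$. By \eqref{eq:L1}, the limit variable of $(\varphi_k(\xi_0^k))$ is again $\varphi(\xi)$. This identifies $A_0$, and the same argument identifies $A_T$.
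\end{proof}

\begin{thebibliography}{99}

\bibitem{Elek}
G.~Elek, \emph{Samplings and observables. Invariants of metric measure spaces}, arXiv:1205.6936.

\bibitem{GPW}
A.~Greven, P.~Pfaffelhuber, and A.~Winter, \emph{Convergence in distribution of random metric measure spaces ($\Lambda$-coalescent measure trees)}, Probab. Theory Related Fields \textbf{145} (2009), 285--322.

\bibitem{Gromov}
M.~Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces}, Modern Birkh\"auser Classics, Birkh\"auser, Boston, 2007.

\bibitem{INT}
A.~O. Ivanov, N.~K. Nikolaeva, and A.~A. Tuzhilin, \emph{The Gromov--Hausdorff metric on the space of compact metric spaces is strictly intrinsic}, Math. Notes \textbf{100} (2016), 883--885.

\bibitem{KNS}
D.~Kazukawa, H.~Nakajima, and T.~Shioya, \emph{Topological aspects of the space of metric measure spaces}, Geom. Dedicata \textbf{218} (2024); arXiv:2304.06878.

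\bibitem{Lisini}
S.~Lisini, \emph{Characterization of absolutely continuous curves in Wasserstein spaces}, Calc. Var. Partial Differential Equations \textbf{28} (2007), 85--120.

\bibitem{Lohr}
W.~L\"ohr, \emph{Equivalence of Gromov--Prohorov- and Gromov's $\underline\Box_\lambda$-metric on the space of metric measure spaces}, Electron. Commun. Probab. \textbf{18} (2013), no.~17.

\bibitem{Nakajima}
H.~Nakajima, \emph{Box distance and observable distance via optimal transport}, arXiv:2204.04893.

\bibitem{ShioyaBook}
T.~Shioya, \emph{Metric measure geometry: Gromov's theory of convergence and concentration of metrics and measures}, IRMA Lect. Math. Theor. Phys., vol.~25, EMS, Z\"urich, 2016.

\bibitem{ShioyaSpheres}
T.~Shioya, \emph{Metric measure limits of spheres and complex projective spaces}, Measure Theory in Non-Smooth Spaces, De Gruyter Open, Warsaw, 2017, 261--287; arXiv:1402.0611.

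\bibitem{Sturm}
K.-T. Sturm, \emph{The space of spaces: curvature bounds and gradient flows on the space of metric measure spaces}, Mem. Amer. Math. Soc. \textbf{290} (2023), no.~1443.

\bibitem{Talagrand}
M.~Talagrand, \emph{The Glivenko--Cantelli problem}, Ann. Probab. \textbf{15} (1987), 837--870.

\bibitem{Yokota}
S.~Yokota, \emph{Poincar\'e beta balls: radial laws, hyperbolic shell metric transforms, and critical-limit regimes}, arXiv:2607.26979.

\end{thebibliography}

\end{document}
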